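\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\eps{\varepsilon}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\R{\mathbb{R}}
\def\H{{\mathcal H}}
\def\h{{\rm H}}
\def\M{{\mathcal M}}
\def\C{{\mathcal C}}
\def\Q{{\mathcal Q}}
\def\l{\langle}
\def\r{\rangle}
\def\pt{\partial_t}
\def\ptt{\partial_{tt}}
\def\ddt{\frac{\d}{\d t}}
\def\di{{\rm dist}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[The attractor for time-dependent memory kernels]
{Viscoelasticity with time-dependent memory kernels:
a short way to the regular attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B41, 45K05, 74D10}
\keywords{Viscoelasticity, time-dependent memory kernels, critical nonlinearity,
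time-dependent global attractor, optimal regularity}

\begin{document}

\begin{abstract}
Conti, Danese and Pata proved that the equation of aging viscoelasticity
$$
\ptt u(t)-\Delta u(t)-\int_0^\infty \mu_t(s)\Delta\big[u(t)-u(t-s)\big]\d s+f(u(t))=g,
$$
with $f$ of cubic growth in three dimensions, has an invariant time-dependent global
attractor of optimal regularity. We give a short proof of this theorem, under slightly weaker
hypotheses. Existence and regularity both follow from one energy estimate for the solution itself,
in a norm truncated at an arbitrary frequency. The critical nonlinearity is handled by comparing
$f(u)$ with the value of $f$ at a weighted mean of the past of $u$.
No auxiliary evolution problem, fractional Sobolev space or bootstrap is needed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Omega\subset\R^3$ be a smooth bounded domain, and let $A=-\Delta$ be the Dirichlet Laplacian
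on $\h=L^2(\Omega)$. Starting from a datum $(u_\tau,v_\tau,\eta_\tau)$ at a time $\tau\in\R$,
we look at the problem
\begin{equation}
\label{EQ}
\ptt u(t)+Au(t)+\int_0^\infty\mu_t(s)A\eta^t(s)\,\d s+f(u(t))=g,
\end{equation}
where $u(\tau)=u_\tau$, $\pt u(\tau)=v_\tau$, and the history variable of Dafermos \cite{DAF} is
\begin{equation}
\label{ETA}
\eta^t(s)=
\begin{cases}
u(t)-u(t-s), & 0<s\leq t-\tau,\\
\eta_\tau(s-t+\tau)+u(t)-u_\tau, & s>t-\tau.
\end{cases}
\end{equation}
The dependence of the kernel $\mu_t$ on $t$ accounts for the aging of a viscoelastic body.
The mass of $\mu_t$ may blow up as $t\to\infty$, as it does when the
material approaches a Kelvin-Voigt solid.

For kernels independent of time, attractors were studied in \cite{GMRP,Visco,GMPZ}.
The model above was introduced, and shown to be well posed, by Conti, Danese, Giorgi and Pata \cite{CDGP}.
Conti, Danese and Pata \cite{CDP} then proved that it has an invariant time-dependent global
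attractor of optimal regularity, in the sense of \cite{CPT,DDT}.
Their proof derives integral inequalities by cutting off the kernel, and exploits them through
a Gronwall lemma in integral form and a dissipation integral for $\pt u$.
Splitting both $f$ and the solution gives a gain of $1/3$ of a derivative.
The attractor is obtained from a compactness argument of \cite{Visco} and an abstract
criterion of \cite{CPT}, and a second splitting of the solution yields the full regularity.
Li and Yang \cite{LY} later built exponential attractors, taking these results as their starting point.

Our purpose is to prove the theorem of \cite{CDP} directly.
The only result on the model that we assume is the well-posedness from \cite{CDGP}.
The argument has three ingredients.

\smallskip
\noindent
$\bullet$ Along the lines $t-s={\rm const}$, the memory integrals can be differentiated by Fubini's theorem.
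This gives exact differential identities, so the ordinary Gronwall lemma is enough.

\smallskip
\noindent
$\bullet$ Let $\bar u(t)$ be the mean of the past values $u(t-s)$ with weight $\mu_t(s)$.
The rate of energy dissipation, which is summable in time, controls the squared $H^1$-norms of both
$u-\bar u$ and $\pt\bar u$. Thus $f(\bar u)$ has a time derivative in $L^2$ and can be integrated by parts,
while the critical remainder $f(u)-f(\bar u)$ carries a small factor.

\smallskip
\noindent
$\bullet$ We perform the higher-order energy estimate with the bounded multiplier $\min\{A,\lambda\}$ in place of $A$.
This is legitimate for every finite-energy solution. The outcome is a bound, independent of $\lambda$, plus a term of order
$\lambda\e^{-\omega(t-\tau)}$. Its high-frequency part gives compactness, and its low-frequency part gives regularity.

\smallskip
Several of the tools are borrowed. Our functional $G$ is a linear combination of the functionals $\Phi$ and $\Psi$
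of \cite{CDP}, and the energy balance appears as an inequality in \cite{CDGP,CDP}.
Moving a time derivative onto a critical nonlinearity and paying with a dissipation integral is a classical
device for damped waves (see \cite{BV,PZ}). The truncated norms are equivalent to the $K$-functionals of real interpolation,
and Lemma~\ref{PROD} is in the spirit of Tartar \cite{TAR}. Compactness through smallness of the high modes is
the method of \cite{MWZ}, and the description of the attractor by complete trajectories is found in \cite{CP}.
To our knowledge, the use of $\bar u$ together with the truncated norm is new.

\subsection*{Outline of the paper}
Sections~\ref{SGA}--\ref{SRES} contain the hypotheses, the well-posedness theorem and the statements.
The linear identities are derived in Section~\ref{SAUX}, and dissipativity in Section~\ref{SDIS}.
The main estimate is in Section~\ref{SKEY}. Sections~\ref{SATT} and \ref{SREG} deduce from it the existence and the regularity
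of the attractor.

\subsection*{Notation}
We write $\h^\sigma$ for the domain of $A^{\sigma/2}$, with inner product $\l\cdot,\cdot\r_\sigma$ and norm $\|\cdot\|_\sigma$, and set
$$
\M_t^\sigma=L^2_{\mu_t}(\R^+;\h^{\sigma+1}),\qquad
\H_t^\sigma=\h^{\sigma+1}\times\h^\sigma\times\M_t^\sigma,
$$
with their natural Hilbert norms. The index $\sigma=0$ is dropped.
The first eigenvalue of $A$ is $\lambda_1$, and $P_\lambda$ is the orthogonal projection onto the span of the eigenfunctions
with eigenvalues at most $\lambda$. Functions of $A$ act on $\H_t$ componentwise.
On kernels, a dot stands for $\partial_t$ and a prime for $\partial_s$.

\section{General Assumptions}
\label{SGA}

\subsection{The force and the nonlinearity}
We take $g\in\h$ and $f\in\C^2(\R)$ such that
\begin{equation}
\label{HF}
f(0)=0,\qquad |f''(x)|\leq c(1+|x|),\qquad \liminf_{|x|\to\infty}\frac{f(x)}{x}>-\lambda_1.
\end{equation}
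Since $\h^1\subset L^6(\Omega)$, the map $f:\h^1\to\h$ is Lipschitz on bounded sets.
Let $F(x)=\int_0^x f$. By the last condition and the Poincar\'e inequality, there are $\theta\in(0,1)$ and $c_f\geq0$ for which
\begin{equation}
\label{SIGN}
\min\big\{2\l F(u),1\r,\ \l f(u),u\r\big\}\geq-(1-\theta)\|u\|_1^2-c_f,\qquad u\in\h^1.
\end{equation}
One can take $c_f=0$ if $\inf f'>-\lambda_1$.

\subsection{The kernel}
We impose on $\mu_t(s)>0$, $(t,s)\in\R\times\R^+$, the first seven axioms of \cite{CDP}.
In them, $\delta,\kappa_0,c$ are positive constants independent of $t$.

\begin{itemize}
\item[{\bf (M1)}] Each $\mu_t$ is nonincreasing and absolutely continuous, and has finite mass $\kappa(t)=\int_0^\infty\mu_t(s)\,\d s$.
\item[{\bf (M2)}] For each $\tau$ we have $\mu_t\leq K_\tau(t)\mu_\tau$ when $t\geq\tau$, for some $K_\tau\in L^1_{\rm loc}[\tau,\infty)$.
\item[{\bf (M3)}] For a.e.\ $s$, the derivative $\dot\mu_t(s)$ exists at every $t$. Both $\mu$ and $\dot\mu$ belong to $L^\infty_{\rm loc}(\R\times\R^+)$.
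\item[{\bf (M4)}] For each $t$ and a.e.\ $s$,
$$\nu_t(s):=-\dot\mu_t(s)-\mu_t'(s)\geq\delta\kappa(t)\mu_t(s).$$
\item[{\bf (M5)}] $\kappa(t)\geq\kappa_0$.
\item[{\bf (M6)}] $\int_0^\infty|\dot\mu_t(s)|\,\d s\leq c\,\kappa(t)^2$.
\item[{\bf (M7)}] $\mu_t(0):=\lim_{s\to0}\mu_t(s)\leq c\,\kappa(t)^2$.
\end{itemize}

\begin{remark}
In \cite{CDP} there is an eighth axiom on the kernel, which we do not use.
That paper also requires $\liminf_{|x|\to\infty}f'(x)>-\lambda_1$.
This implies the last condition in \eqref{HF}, but rules out, for example, $f(x)=x(1+\sin x)$.
\end{remark}

\section{The Process on Time-Dependent Spaces}
\label{SPRO}

\noindent
The following is the well-posedness theorem of \cite[Section 4]{CDGP}. It is proved there under weaker forms of
\eqref{HF} and {\bf (M1)}--{\bf (M4)}.

\begin{theorem}
\label{WP}
For each $\tau\in\R$ and $z_\tau=(u_\tau,v_\tau,\eta_\tau)\in\H_\tau$ there is a unique
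$$u\in\C([\tau,\infty),\h^1)\cap\C^1([\tau,\infty),\h),\qquad \ptt u\in L^1_{\rm loc}([\tau,\infty);\h^{-1}),$$
which takes the initial values $u_\tau,v_\tau$ and satisfies \eqref{EQ}--\eqref{ETA} in $\h^{-1}$ for a.e.\ $t>\tau$.
The maps
$$U(t,\tau):\H_\tau\to\H_t,\qquad U(t,\tau)z_\tau=(u(t),\pt u(t),\eta^t),$$
are continuous, and $U(t,a)U(a,\tau)=U(t,\tau)$ for $t\geq a\geq\tau$.
\end{theorem}

\section{Statements of the Results}
\label{SRES}

\noindent
The three theorems below contain Theorems 4.2, 4.5 and 4.7 and Corollary 4.3 of \cite{CDP} (numbered as in the arXiv version).

\subsection{Dissipativity}

\begin{theorem}
\label{ABS}
There exist $R_0,\omega>0$ and an increasing function $\Q$ such that
$$\|U(t,\tau)z_\tau\|_{\H_t}^2\leq\Q(R)\e^{-\omega(t-\tau)}+R_0$$
for all $t\geq\tau$ and $\|z_\tau\|^2_{\H_\tau}\leq R$. If $g=0$ and $\inf f'>-\lambda_1$, the term $R_0$ can be omitted.
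\end{theorem}

\subsection{The global attractor}
A family of sets $C_t\subset\H_t$, $t\in\R$, is \emph{uniformly bounded} if the $C_t$ lie in balls about zero of a common radius.
We denote by $\di_{\H_t}$ the Hausdorff semidistance in $\H_t$.

\begin{definition}
A uniformly bounded family $\{A_t\}$ is \emph{pullback attracting} if
$$\lim_{\tau\to-\infty}\di_{\H_t}\big(U(t,\tau)C_\tau,A_t\big)=0$$
for all $t$ and all uniformly bounded $\{C_t\}$. The \emph{time-dependent global attractor} is the smallest
pullback attracting family with each $A_t$ compact in $\H_t$.
A \emph{complete bounded trajectory} is a map $t\mapsto z(t)\in\H_t$, defined on $\R$, with
$\sup_t\|z(t)\|_{\H_t}<\infty$ and $z(t)=U(t,\tau)z(\tau)$ for all $t\geq\tau$.
\end{definition}

\begin{theorem}
\label{ATT}
The time-dependent global attractor exists, and is given by
\begin{equation}
\label{AT}
A_t=\{z(t):\ z\text{ is a complete bounded trajectory}\}.
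\end{equation}
It is invariant: $U(t,\tau)A_\tau=A_t$ for all $t\geq\tau$.
\end{theorem}

\subsection{Regularity}

\begin{theorem}
\label{REG}
Each $A_t$ is contained in $\H_t^1$, and $\sup_{t\in\R}\sup_{z\in A_t}\|z\|_{\H^1_t}<\infty$.
\end{theorem}

The convergence to the Kelvin-Voigt dynamics is deduced in \cite{CDP} from this last bound.
We do not revisit that application.

\subsection*{Conventions}
The letters $C$ and $\Q$ stand for a positive constant and an increasing positive function, which may change from line to line.
They depend only on $\Omega,f,g$ and the constants in {\bf (M4)}--{\bf (M7)}. In particular, they never depend on $t,\tau,\lambda$.
Differential relations hold for a.e.\ $t$.

\section{The Auxiliary Functionals}
\label{SAUX}

\noindent
We first record what the axioms say about the kernel along the lines $t-s=r$.

\begin{lemma}
\label{KER}
The function $\kappa$ is locally Lipschitz, and
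\begin{equation}
\label{MASS}
|\dot\kappa(t)|+\int_0^\infty\nu_t(s)\,\d s\leq C\kappa(t)^2.
\end{equation}
For a.e.\ $r\in\R$, the map $t\mapsto\mu_t(t-r)$ is locally absolutely continuous on $(r,\infty)$, with derivative $-\nu_t(t-r)$.
\end{lemma}

\begin{proof}
By {\bf (M3)}, for a.e.\ $s$ we have $\mu_b(s)-\mu_a(s)=\int_a^b\dot\mu_t(s)\,\d t$ for all $a<b$.
Integrating in $s$, and using $\dot\mu\leq-\mu'$ and {\bf (M2)}, we get
$$\kappa(b)\leq\kappa(a)+\int_a^b\mu_t(0)\,\d t\leq\kappa(a)+\mu_a(0)\int_a^bK_a(t)\,\d t.$$
So $\kappa$ is locally bounded. Then {\bf (M6)} and Fubini's theorem show that it is locally Lipschitz, with
$\dot\kappa(t)=\int_0^\infty\dot\mu_t$. As $\int_0^\infty|\mu_t'|=\mu_t(0)$, \eqref{MASS} follows from {\bf (M6)}--{\bf (M7)}.

On compact subsets of $\R\times\R^+$, the function $\mu_t(s)$ is Lipschitz in $t$ uniformly for a.e.\ $s$, hence for all $s$ by {\bf (M1)}.
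Thus $\mu$ is jointly continuous. It belongs to $W^{1,1}_{\rm loc}$, since $\dot\mu$ and $\mu'$ are locally summable.
The function $(t,r)\mapsto\mu_t(t-r)$ inherits both properties, so it is locally absolutely continuous on almost every line
$r={\rm const}$, with the stated derivative.
\end{proof}

In particular, by {\bf (M4)}--{\bf (M5)}, for a.e.\ $r<\tau$ and all $t\geq\tau$,
\begin{equation}
\label{OLD}
\mu_t(t-r)\leq\e^{-\delta\kappa_0(t-\tau)}\mu_\tau(\tau-r),\qquad
\int_\tau^t\nu_y(y-r)\,\d y\leq\mu_\tau(\tau-r).
\end{equation}

Now let $\gamma\in\C([\tau,\infty),\h)$, and let $(p,\pt p,\psi)$ be a solution to
\begin{equation}
\label{LIN}
\ptt p+Ap+\int_0^\infty\mu_t(s)A\psi^t(s)\,\d s+\gamma=0
\end{equation}
with the regularity of Theorem~\ref{WP}. Here $\psi$ is built from $p$ and a datum $\psi_\tau\in\M_\tau$ as in \eqref{ETA}.
Setting $p(r)=p(\tau)-\psi_\tau(\tau-r)$ for $r<\tau$, we have $\psi^t(s)=p(t)-p(t-s)$ for all $s>0$.
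The energy and the dissipation rate are
$$
E=\|p\|_1^2+\|\pt p\|^2+\|\psi^t\|^2_{\M_t},\qquad
D=\int_0^\infty\nu_t(s)\|\psi^t(s)\|_1^2\,\d s.
$$
We also define
$$
\zeta=\frac1{\kappa(t)}\int_0^\infty\mu_t(s)\psi^t(s)\,\d s,\qquad
\bar p=p-\zeta,\qquad G=\l\pt p,p-2\zeta\r.
$$
Thus $\bar p(t)$ is the mean of $p(t-s)$ with weight $\mu_t(s)$, and \eqref{LIN} reads $\ptt p+A(p+\kappa\zeta)+\gamma=0$.

\begin{lemma}
\label{ID}
The functions $E$, $G$ and $\bar p:[\tau,\infty)\to\h^1$ are locally absolutely continuous, and
\begin{gather}
\label{BOUNDS}
\|\zeta\|_1^2+|G|\leq CE,\qquad \|\zeta\|_1^2+\|\pt\bar p\|_1^2\leq CD,\\
\label{DE}
\ddt E+D=-2\l\gamma,\pt p\r,\\
\label{DG}
\ddt G+E\leq C\sqrt{DE}-\l\gamma,p-2\zeta\r.
\end{gather}
\end{lemma}

\begin{proof}
The Cauchy-Schwarz inequality and {\bf (M4)} give
$\kappa\|\zeta\|_1^2\leq\|\psi^t\|_{\M_t}^2\leq D/(\delta\kappa)$.
By {\bf (M5)}, this proves the first bound in \eqref{BOUNDS}. Together with \eqref{MASS} and Cauchy-Schwarz again, it also shows that
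\begin{equation}
\label{SMALL}
\|\psi^t\|_{\M_t}+(1+\kappa)\|\zeta\|_1+\|q\|_1\leq C\sqrt D,
\end{equation}
where
$$q=\frac1\kappa\Big[\dot\kappa\zeta+\int_0^\infty\nu_t(s)\psi^t(s)\,\d s\Big].$$
We claim that \eqref{DE} holds, along with
\begin{equation}
\label{DP}
\pt\bar p=q
\end{equation}
and
\begin{align}
\label{DGG}
\ddt G+E&=\|\psi^t\|_{\M_t}^2+2\l\pt p,q\r+2\l p,\zeta\r_1\\
\notag
&\quad-\kappa\l\zeta,p-2\zeta\r_1-\l\gamma,p-2\zeta\r.
\end{align}
In view of \eqref{SMALL}, these identities imply the lemma.

Suppose first that $p$, including its past, takes values in the finite-dimensional space $P_\lambda\h$.
Let $\phi(x)$ be either $x$ or $\|x\|_1^2$. By Lemma~\ref{KER}, for a.e.\ $r$ and a.e.\ $t>\max\{\tau,r\}$,
\begin{align*}
\ddt\Big[\mu_t(t-r)\phi\big(p(t)-p(r)\big)\Big]
&=\mu_t(t-r)\phi'\big(p(t)-p(r)\big)\pt p(t)\\
&\quad-\nu_t(t-r)\phi\big(p(t)-p(r)\big).
\end{align*}
Both terms on the right are summable over $\{a<t<b,\ r<t\}$ whenever $\tau\leq a<b$.
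For $r\geq\tau$ this follows from \eqref{MASS} and the local boundedness of $p,\pt p,\kappa$.
For $r<\tau$ it follows from \eqref{OLD}, because $\mu_\tau(\tau-r)(1+\|p(r)\|_1^2)$ is summable on $(-\infty,\tau)$.
We integrate over this region and apply Fubini's theorem. The edge $t=r$ contributes nothing, since $\phi(0)=0$ and $\mu$ is
bounded there by {\bf (M7)}. The two choices of $\phi$ yield the integrated forms of
$$
\ddt(\kappa\zeta)=\kappa\,\pt p-\int_0^\infty\nu_t(s)\psi^t(s)\,\d s,\qquad
\ddt\|\psi^t\|^2_{\M_t}=2\kappa\l\zeta,\pt p\r_1-D.
$$
The first equality is \eqref{DP}. The second, added to the product of \eqref{LIN} with $2\pt p$, is \eqref{DE}.
Finally, $\pt(p-2\zeta)=2q-\pt p$ by \eqref{DP}, so multiplying \eqref{LIN} by $p-2\zeta$ gives \eqref{DGG}.

In general, write the three identities in integrated form for $P_\lambda p$, which solves \eqref{LIN} with $P_\lambda\gamma$,
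and let $\lambda\to\infty$. In \eqref{DE} the dissipation term converges monotonically, whence $D$ is locally summable.
All the other integrals then pass to the limit by \eqref{SMALL} and dominated convergence.
\end{proof}

\section{Dissipativity: Proof of Theorem \ref{ABS}}
\label{SDIS}

\noindent
Let $\|z_\tau\|^2_{\H_\tau}\leq R$. In this section and the next, $E,D,G,\zeta$ and $\bar u=u-\zeta$ refer to the solution
$U(t,\tau)z_\tau$, that is, to $p=u$ and $\gamma=f(u)-g$.
Put $c_0=c_f+\|g\|^2$ and
$$L=E+2\l F(u),1\r-2\l g,u\r.$$
Since $f(u)$ and $\pt u$ are continuous in $\h$, the derivative of $\l F(u),1\r$ is $\l f(u),\pt u\r$. Hence \eqref{DE}, \eqref{HF} and \eqref{SIGN} give
$$\ddt L=-D,\qquad \frac\theta2E-Cc_0\leq L\leq\Q(E).$$
It follows that
\begin{equation}
\label{UNIF}
\sup_{t\geq a}E(t)+\int_a^\infty D(t)\,\d t\leq\Q(E(a)),\qquad a\geq\tau.
\end{equation}
In particular $\|f(u)\|\leq\Q(R)\sqrt E$. Then \eqref{SIGN} and \eqref{BOUNDS} yield
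$$-\l f(u)-g,u-2\zeta\r\leq(1-\theta)E+c_f+\Q(R)\sqrt{DE}+C\|g\|\sqrt E,$$
and \eqref{DG} becomes
\begin{equation}
\label{AVE}
\ddt G+\frac\theta2E\leq\Q(R)D+Cc_0.
\end{equation}
Integrating and using \eqref{UNIF}, we get $\int_\tau^{\tau+T}E\leq\Q(R)+Cc_0T$ for every $T>0$.
Choose $T=T(R)$ equal to this $\Q(R)$. Then $E(a)\leq1+Cc_0$ for some $a\in[\tau,\tau+T]$.
By \eqref{UNIF},
$$E(t)\leq R_0:=\Q(1+Cc_0)\qquad\text{for all }t\geq\tau+T(R).$$
At earlier times $E(t)\leq\Q(R)\leq\Q(R)\e^{T(R)}\e^{-(t-\tau)}$. This proves the first assertion, with any $\omega\leq1$.

Suppose now $c_0=0$, and restart the solution at time $\tau+T(R)$, so that $R$ is replaced by $R_0$.
From then on $\frac\theta2E\leq L\leq CE$, because $|F(x)|\leq C(x^2+x^4)$. Since $L$ is nonincreasing and $\int_a^tD\leq L(a)$,
integrating \eqref{AVE} gives
$$(t-a)L(t)\leq\int_a^tL(y)\,\d y\leq CL(a),\qquad t\geq a\geq\tau+T(R).$$
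Thus $L$ is at least halved over every time interval of length $2C$, and decays exponentially at a rate independent of $R$.
\qed

\section{The Truncated Energy Estimate}
\label{SKEY}

\noindent
Fix $\lambda\geq1$, and write $P=P_\lambda$ and $J=\big(\min\{A,\lambda\}\big)^{1/2}$.
The operator $J$ is bounded and selfadjoint on each $\h^\sigma$, commutes with $A$, and satisfies
\begin{gather}
\label{J1}
\|Jx\|\leq\sqrt\lambda\,\|x\|,\qquad\|Jx\|\leq\|x\|_1,\\
\label{J2}
\|Jx\|_\sigma^2=\|Px\|_{\sigma+1}^2+\lambda\|x-Px\|_\sigma^2.
\end{gather}
The point of the next lemma is that its right-hand side is linear in $\|Jx\|_1$ and contains only the energy norm of $y$.

\begin{lemma}
\label{PROD}
For all $x,y\in\h^1$,
$$\|J[f'(x)y]\|\leq\Q(\|x\|_1)\big(1+\|Jx\|_1\big)\|y\|_1.$$
\end{lemma}

\begin{proof}
The function $w=Px$ is smooth up to the boundary, so $f'(w)y\in\h^1$, and $\|w\|_1\leq\|x\|_1$.
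We use \eqref{HF}, the Sobolev embedding, and Agmon's inequality $\|w\|_{L^\infty}^2\leq C\|w\|_1\|w\|_2$ (see \cite{TEM}) to get
\begin{align*}
\|f'(w)y\|_1&\leq\|f'(w)\|_{L^\infty}\|y\|_1+\|f''(w)\|_{L^6}\|\nabla w\|_{L^6}\|y\|_{L^6}\\
&\leq\Q(\|x\|_1)\big(1+\|w\|_2\big)\|y\|_1,\\
\|[f'(x)-f'(w)]y\|&\leq C\big\|1+|x|+|w|\big\|_{L^6}\|x-w\|_{L^6}\|y\|_{L^6}\\
&\leq\Q(\|x\|_1)\|x-w\|_1\|y\|_1.
\end{align*}
By \eqref{J1}, $\|J[f'(x)y]\|$ is at most the first of these norms plus $\sqrt\lambda$ times the second.
By \eqref{J2}, both $\|w\|_2$ and $\sqrt\lambda\,\|x-w\|_1$ are at most $\|Jx\|_1$.
\end{proof}

\begin{proposition}
\label{KEY}
There is $\omega>0$ with the following property. If $\|z_\tau\|_{\H_\tau}^2\leq R$ and $z(t)=U(t,\tau)z_\tau$, then
for all $t\geq\tau$ and $\lambda\geq1$,
\begin{equation}
\label{MAIN}
\|P_\lambda z(t)\|_{\H_t^1}^2+\lambda\|z(t)-P_\lambda z(t)\|_{\H_t}^2\leq\Q(R)\big(1+\lambda\e^{-\omega(t-\tau)}\big).
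\end{equation}
\end{proposition}

\begin{proof}
We abbreviate $\Q=\Q(R)$. The function $p=Ju$ solves \eqref{LIN} with $\gamma=J[f(u)-g]$.
Let $E_\lambda,D_\lambda,G_\lambda$ be its functionals from Section~\ref{SAUX}; the role of $\zeta$ is played by $J\zeta$.
By \eqref{J2}, $E_\lambda(t)$ is the left-hand side of \eqref{MAIN}. By \eqref{J1} and \eqref{BOUNDS},
$E_\lambda(\tau)\leq\lambda R$ and
\begin{equation}
\label{JJ}
\|J^2u\|+\|J^2\zeta\|\leq\|Ju\|_1+\|J\zeta\|_1\leq C\sqrt{E_\lambda}.
\end{equation}

Write $f(u)-g=h+k$, where
$$h=f(u)-f(\bar u)=\int_0^1f'(u-y\zeta)\zeta\,\d y,\qquad k=f(\bar u)-g.$$
By \eqref{UNIF} and \eqref{BOUNDS}, $\|u\|_1+\|\zeta\|_1\leq\Q$. Therefore Lemma~\ref{PROD}, \eqref{JJ} and \eqref{BOUNDS} give
$$\|Jh\|\leq\Q\big(1+\sqrt{E_\lambda}\big)\|\zeta\|_1\leq\Q\big(1+\sqrt{E_\lambda}\big)\sqrt D.$$
As $f:\h^1\to\h$ is Lipschitz on bounded sets, $k$ is locally absolutely continuous in $\h$, with
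$$\|k\|\leq\Q,\qquad\|\pt k\|\leq\Q\|\pt\bar u\|_1\leq\Q\sqrt D.$$
Note that the dissipation rate $D$ in both bounds is that of $u$, not that of $Ju$. Now \eqref{DE} yields
\begin{align}
\label{ONE}
\ddt\big[E_\lambda+2\l k,J^2u\r\big]+D_\lambda&=2\l\pt k,J^2u\r-2\l Jh,J\pt u\r\\
\notag
&\leq\Q\sqrt D\,(1+E_\lambda).
\end{align}
Moreover, $|\l f(u)-g,J^2(u-2\zeta)\r|\leq\Q\sqrt{E_\lambda}$ by \eqref{JJ}. So \eqref{DG} and \eqref{BOUNDS} give
\begin{equation}
\label{TWO}
\ddt G_\lambda+\frac12E_\lambda\leq C_*D_\lambda+\Q,\qquad|G_\lambda|\leq C_*E_\lambda,
\end{equation}
with $C_*$ independent of $R$ and $\lambda$.

Let $\eps=1/(4C_*)$. By \eqref{JJ} we can pick $c_R\leq\Q$ such that $2|\l k,J^2u\r|\leq\frac14E_\lambda+c_R$. Then
$$\Lambda=E_\lambda+2\l k,J^2u\r+\eps G_\lambda+c_R+1$$
satisfies $\frac12E_\lambda+1\leq\Lambda\leq\frac32E_\lambda+\Q$. Adding $\eps$ times \eqref{TWO} to \eqref{ONE}, we obtain
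$$\ddt\Lambda+\frac\eps3\Lambda\leq\Q\sqrt D\,\Lambda+\Q\leq\frac\eps6\Lambda+\Q D\Lambda+\Q.$$
Since $\int_\tau^\infty D\leq\Q$ by \eqref{UNIF}, the Gronwall lemma gives
$\Lambda(t)\leq\Q\Lambda(\tau)\e^{-\omega(t-\tau)}+\Q$ with $\omega=\eps/6$.
As $\Lambda(\tau)\leq\Q\lambda$, this is \eqref{MAIN}.
\end{proof}

\section{The Global Attractor: Proof of Theorem \ref{ATT}}
\label{SATT}

\begin{lemma}
\label{COMP}
Let $\tau_n\to-\infty$, $\|x_n\|^2_{\H_{\tau_n}}\leq R$ and $z_n(t)=U(t,\tau_n)x_n$.
There is a complete bounded trajectory $z$ such that, along a subsequence, $z_n(t)\to z(t)$ in $\H_t$ for every $t\in\R$.
\end{lemma}

\begin{proof}
Fix $t$, and discard the finitely many $n$ with $\tau_n>t$. We show that the sequence $z_n(t)=(u_n(t),\pt u_n(t),\eta_n^t)$ is precompact in $\H_t$.
By \eqref{MAIN},
$$\limsup_{n\to\infty}\|z_n(t)-P_\lambda z_n(t)\|_{\H_t}^2\leq\frac{\Q(R)}{\lambda}.$$
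So it suffices to prove that $P_\lambda z_n(t)$ is precompact for each fixed $\lambda$.
Its first two components are bounded in a finite-dimensional space. For the third, set
$$\xi_n(s)=u_n(t)-u_n\big(\max\{t-s,\tau_n\}\big).$$
By \eqref{ETA} and \eqref{OLD},
$$\|\eta_n^t-\xi_n\|_{\M_t}^2=\int_0^\infty\mu_t(s+t-\tau_n)\|\eta_n^{\tau_n}(s)\|_1^2\,\d s\leq R\,\e^{-\delta\kappa_0(t-\tau_n)}\to0.$$
By \eqref{UNIF}, the functions $P_\lambda\xi_n:[0,\infty)\to P_\lambda\h$ are uniformly bounded and uniformly Lipschitz.
By Ascoli's theorem, every subsequence has a further one converging pointwise. Since $\mu_t$ is summable, it converges in $\M_t$ by dominated convergence.
This proves precompactness.

A diagonal argument now gives a subsequence along which $z_n(t)$ converges at all negative integers $t$.
By continuity of the maps $U(t,\tau)$, it converges at every $t\in\R$, and the limit satisfies $z(t)=U(t,\tau)z(\tau)$.
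Finally, $\|z(t)\|^2_{\H_t}\leq R_0$ by Theorem~\ref{ABS}.
\end{proof}

\subsection*{Conclusion of the proof}
Define $A_t$ by \eqref{AT}. These sets are invariant by construction, and nonempty by Lemma~\ref{COMP}.
Letting $\tau\to-\infty$ in Theorem~\ref{ABS}, we see that every complete bounded trajectory satisfies
\begin{equation}
\label{RZERO}
\|z(t)\|_{\H_t}^2\leq R_0,\qquad t\in\R.
\end{equation}
Hence $\{A_t\}$ is uniformly bounded.
Given complete bounded trajectories $z_n$, Lemma~\ref{COMP} with $\tau_n=-n$ and $x_n=z_n(-n)$ provides a subsequence of $z_n(t)$
converging to a point of $A_t$. So $A_t$ is compact.

If pullback attraction failed, there would be a time $t$, times $\tau_n\to-\infty$ and uniformly bounded $x_n\in\H_{\tau_n}$ for which
$U(t,\tau_n)x_n$ stays at a fixed positive distance from $A_t$. This contradicts Lemma~\ref{COMP}.

Lastly, if $\{A_t'\}$ is pullback attracting with compact sections, then by invariance
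$$\di_{\H_t}(A_t,A_t')=\di_{\H_t}\big(U(t,\tau)A_\tau,A_t'\big)\to0\qquad\text{as }\tau\to-\infty.$$
Thus $A_t\subset A_t'$.
\qed

\section{Regularity: Proof of Theorem \ref{REG}}
\label{SREG}

\noindent
Let $z$ be a complete bounded trajectory. By \eqref{RZERO}, estimate \eqref{MAIN} applies with $R=R_0$ and any $\tau\leq t$.
Sending $\tau\to-\infty$, we find
$$\|P_\lambda z(t)\|_{\H_t^1}^2\leq\Q(R_0),\qquad\lambda\geq1.$$
Monotone convergence as $\lambda\to\infty$ gives $z(t)\in\H_t^1$ and $\|z(t)\|_{\H_t^1}^2\leq\Q(R_0)$.
\qed

\end{document}
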